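# Unique Localizability of Highly Connected Networks Under the $\ell_1$ Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether measured distances determine the positions of the nodes is a basic question in network localization. For Euclidean distances, high connectivity guarantees a unique generic solution in every dimension. We prove a counterpart for the $\ell_1$ norm: every 2-connected graph with edge connectivity at least $\kappa(d)=O(d^6\log d)$ has an open set of globally rigid placements in $\ell_1^d$, whatever its size. We also show that recognizing such placements is coNP-hard for every $d\ge2$, even among generic, infinitesimally rigid placements of these graphs. The second result corrects a characterization recently stated for the plane.

## I. Introduction

Sensor networks and robot teams often infer their geometry from distances between neighboring nodes. This is possible only if the measurements determine the geometry up to an isometry, a property called global rigidity [1]. For generic Euclidean placements, global rigidity depends only on the measurement graph [2]–[4]. Lovász and Yemini [5] conjectured that high connectivity forces rigidity in every dimension, and Connelly, Jordán, and Whiteley [6] conjectured the same for global rigidity. Villányi [7] proved both.

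Less is known for polyhedral norms such as $\ell_1$, which models propagation along a street grid [8]. Local rigidity for these norms was developed in [9], [10]. Global rigidity has been studied in analytic normed planes [11], and in $\ell_p^d$ for even $p$ [12], by methods that need an analytic distance function. For polyhedral norms, Dewar [8] proved that a generic globally rigid framework must be connected in the $(d,d)$-sparsity matroid, and gave a sufficient condition for the maximum norm in terms of the placement. To our knowledge, it has been open for every $d\ge3$ whether any fixed connectivity guarantees a generic globally rigid placement in $\ell_1^d$.

This paper makes three contributions.

- We answer the connectivity question affirmatively in every dimension. Above an edge connectivity polynomial in $d$, 2-connectivity is necessary and sufficient.
- We show that one measurement can fix the relative orientations of an arbitrarily long chain of subnetworks, if the chain is suitably *folded*.
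- We prove that global rigidity of generic placements is coNP-hard to decide, whereas the Euclidean problem has a randomized polynomial-time test [4].

Section II sets up the model and Section III states the results. Section IV describes the construction, Section V gives a small example, and Section VI concludes. Proofs appear in the appendices.

*Notation:* Throughout, $d\ge2$ and $\|\cdot\|$ is the $\ell_1$ norm. Superscripts index coordinates, $\mathbf e_k$ is the $k$th unit vector, and $\mathbf 1$ is the all-one vector. A *sign vector* is an element $\varphi\in\{\pm1\}^d$, and $\varphi^{(k)}$ is $\varphi$ with its $k$th entry negated. The linear isometries of $\ell_1^d$ form the group $\mathcal W$ of signed permutation matrices.

## II. System Model

### A. Ranging Model

A network is a connected simple graph $G=(V,E)$ with $n$ nodes, together with a *placement* $x:V\to\mathbb R^d$. For an oriented edge $e=(u,v)$, write $x_e=x_v-x_u$. The measurements are the numbers $\|x_e\|$. Placements with the same measurements are *equivalent*.

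**Definition 1 (Global Rigidity).** A placement $y$ is *congruent* to $x$ on $Q\subseteq V$ via $g\in\mathcal W$ if $y_v-y_u=g(x_v-x_u)$ for all $u,v\in Q$. The placement $x$ is *globally rigid* if every equivalent placement is congruent to it on $V$.

### B. Generic Placements

We call $x$ *generic* if its coordinates are linearly independent over $\mathbb Q$. This includes the usual, algebraically independent placements. If no two nodes agree in any coordinate, the *type* of $x$ is the list of the $d$ linear orders given by its coordinates.

If $x_e$ has no zero entry, put $\varphi_e=\operatorname{sgn}x_e$, so that $\|x_e\|=\varphi_e\cdot x_e$. The placement is *infinitesimally rigid* if every $\varphi_e$ is defined and only constant maps $z:V\to\mathbb R^d$ satisfy $\varphi_e\cdot z_e=0$ for all $e$.

**Proposition 1.** A generic globally rigid placement is infinitesimally rigid, and all placements near it are globally rigid.

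*Proof:* See Appendix A.

## III. Limits of Unique Localizability

### A. Existence of Globally Rigid Placements

Define

$$\kappa_1=\lceil 96d(2d+1)\ln(16d+8)\rceil,\qquad \kappa_2=16d^2(12d+15)^2,\qquad \kappa(d)=\kappa_1\kappa_2 .$$

**Theorem 1.** A $\kappa(d)$-edge-connected graph has a nonempty open set of globally rigid placements in $\ell_1^d$ if and only if it is 2-connected. In particular, every $\kappa(d)$-connected graph has such a set.

*Proof:* See Appendix F.

**Remark 1.**

- A generic difference $x_v-x_u$ is fixed by no nontrivial element of $\mathcal W$. Hence, on a smaller open set, any two nodes of known position determine all the others.
- The threshold cannot be lower than $2d$. A large $(2d-1)$-regular graph has fewer than $d(n-1)$ edges, so it is never infinitesimally rigid.
- We do not claim that $\kappa(d)$ has the optimal order.

### B. Recognition of Globally Rigid Placements

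**Theorem 2.** Fix $d\ge2$. From nonzero integers $a_1,\dots,a_r$ one can construct in polynomial time a 2-connected, $\kappa(d)$-edge-connected graph and a rational open box of infinitesimally rigid placements with the following property. If some nonempty subfamily of the $a_i$ sums to zero, no generic placement in the box is globally rigid. Otherwise, all of them are. Deciding which case holds is therefore coNP-hard.

*Proof:* See Appendix G.

**Remark 2.** The planes $\ell_1^2$ and $\ell_\infty^2$ are isometric. Theorem 1.4 of the preprint [8] states that a generic rigid framework in this plane is globally rigid whenever its graph is connected in the $(2,2)$-sparsity matroid. The graphs of Theorem 2 have this property, so that statement cannot hold; Section V gives a seven-node counterexample. We use neither it nor the planar existence result deduced from it.

## IV. Geometric Construction of the Placements

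We assemble the network from globally rigid pieces that may share nodes. The difficulty is that a piece can be reoriented about a shared node. Folding removes this ambiguity.

### A. Blocks and Clusters

For a placement of a subset of $V$, let $\delta_k$ and $D_k$ be the smallest and largest values of $|x_u^k-x_v^k|$ over pairs of distinct nodes. Call the placement *graded* if

$$\delta_k>n\sum_{j>k}D_j\qquad(1\le k\le d).\tag{1}$$

Every type contains generic graded placements, and restrictions of graded placements are graded.

**Definition 2 (Block).** A *block* is a set $Q\subseteq V$ with $|Q|\ge2$, together with a type whose generic graded placements are all globally rigid for $G[Q]$.

Reversing some of the $d$ orders preserves this property. We call the resulting types *admissible* for $Q$.

**Definition 3 (Forest).** A family of blocks is a *forest* if its bipartite incidence graph with $V$ has no cycle. The node sets of the components of this graph are the *clusters*. A node in no block is a cluster by itself.

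Choose a root $c$ in a cluster. For any other node $w$ of the cluster, the incidence path toward $c$ begins with a block $Q(w)$, followed by a node $w^-$. Taking $w^-$ as the parent of $w$ makes the cluster a rooted tree. A *branch* consists of a child of the root and all its descendants.

**Lemma 1.** Given a multiset of $m\ge2$ nodes in a cluster, one can choose the root and split the multiset into two *halves*, each of size at least $m/3$, so that no branch meets both halves.

*Proof:* See Appendix B.

### B. Folded Cycles

**Definition 4 (Folded Sequence).** Let $v_0,\dots,v_r$ be distinct nodes, with steps $\xi_i=x_{v_i}-x_{v_{i-1}}$. The sequence is *folded* if, in each coordinate, exactly one step has the sign of $x_{v_r}-x_{v_0}$ and all other steps have the opposite sign.

This property depends only on the type. In each coordinate it describes the stretched cycle known from universal rigidity on the line [13].

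**Lemma 2.** Let $x$ be graded and the sequence folded. If $g_1,\dots,g_r\in\mathcal W$ satisfy $\|\sum_i g_i\xi_i\|=\|\sum_i\xi_i\|$, then $g_1=\dots=g_r$.

*Proof:* See Appendix B.

Now fix clusters $U_1,\dots,U_t$ with roots $c_1,\dots,c_t$. Fix also a list $F=(e_1,\dots,e_m)$ of oriented edges, each joining two different clusters among them. The *route* of an edge consists of the non-root nodes on the tree paths from its ends to their roots. Let $N_0$ be the set of roots. Obtain $N_i$ from $N_{i-1}$ by adding $Q(w)$ for every $w$ on the route of $e_i$, and put $N=N_m$.

For $e_i=(u,v)$, let $a$ and $b$ be the first nodes of $N_{i-1}$ on the paths from $u$ and $v$ to their roots. The *ear* of $e_i$ is the sequence that climbs from $u$ to $a$, jumps to $b$, and descends to $v$. The steps other than the jump lie in distinct blocks, which are exactly the blocks added at stage $i$.

**Lemma 3.** Suppose that $N_{i-1}$ has been placed, with no two nodes agreeing in a coordinate. The new blocks can be added with admissible types, keeping this property, so that the ear of $e_i$ is folded. In addition, either of the following can be required:

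1. the new blocks have arbitrarily small diameters;
2. provided $u\notin N_{i-1}$, the vector $\varphi_{e_i}$ equals a prescribed sign vector.

*Proof:* See Appendix B.

### C. The Reduced Network

If $e\in F$ runs from $U_i$ to $U_j$, let $\beta_e\in\mathbb R^t$ have entry $-1$ at $i$, entry $1$ at $j$, and zeros elsewhere. Let $H\subset\mathbb R^t$ be the space of vectors with zero sum. We use the following redundancy condition.

**(R)** The vectors $\varphi_e\otimes\beta_e$, $e\in F$, span $\mathbb R^d\otimes H$. They still do so after all edges with an end in any one branch are deleted.

**Proposition 2.** Let $x$ be a generic graded placement of $N$ that has admissible types on the blocks in $N$ and satisfies (R). Let $y$ be equivalent to $x$ for $G[N]$, so that it is congruent to $x$ on each such block $Q$ via some $g_Q$. Choose sign vectors $\psi_e$ with $\psi_e\cdot y_e=\|y_e\|$. Then:

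1. An invertible linear map $\Theta$ of $\mathbb R^d\otimes H$ sends $\varphi_e\otimes\beta_e$ to $\psi_e\otimes\beta_e$ for every $e\in F$.
2. If $w$ lies on the route of $e$, then $\psi_e=g_{Q(w)}\varphi_e$.
3. If $\psi_e=g\varphi_e$ for one $g\in\mathcal W$ and all $e\in F$, then $y$ is congruent to $x$ via $g$ on $N_0$. If all ears are folded, the same holds on $N$.

*Proof:* See Appendix C.

**Remark 3.** Part 1 is a piecewise linear form of Connelly's argument that a framework equivalent to a generic one shares its stresses [2]. It is applied here with whole clusters in place of nodes, as in body-bar rigidity [6].

### D. Merging of Clusters

Suppose that $N$ receives a type that makes it a block. Replacing the old blocks in $N$ by $N$ gives a forest again, because in each cluster those blocks form a subtree containing the root. This *merges* $U_1,\dots,U_t$ into one cluster.

**Proposition 3.** Two clusters joined by at least $\kappa_2$ edges can be merged.

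*Proof:* See Appendix D.

**Proposition 4.** If every cluster is adjacent to at least $\kappa_1$ others, then some set of at least two clusters can be merged.

*Proof:* See Appendix E.

## V. Numerical Example

Place one copy of $K_4$ at $(0,1),(1,3),(2,0),(3,2)$ and another at $(3,2),(4,4),(5,1),(6,3)$, sharing the node $(3,2)$. Add an edge from $(0,1)$ to $(6,3)$. The graph has 7 nodes and 13 edges, and every nonempty proper node set $X$ spans at most $2|X|-2$ edges. It is therefore a circuit of the $(2,2)$-sparsity matroid.

In each copy, the edges with sign vector $\pm(1,1)$ form a spanning path, and so do those with sign vector $\pm(1,-1)$. Hence the placement is infinitesimally rigid.

Now exchange the two coordinates of the second copy relative to the shared node. Its other nodes move to $(5,3),(2,4),(4,5)$, and the added edge still has length 8. The same operation preserves all lengths for every nearby placement, so none of them is globally rigid. The path through the shared node is monotone here, rather than folded.

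## VI. Conclusion

Connectivity depending only on the dimension guarantees an open set of uniquely localizable placements in $\ell_1^d$, although recognizing these placements is coNP-hard. Two questions are left open: the optimal threshold between $2d$ and $\kappa(d)$, and whether the necessary condition of [8] already guarantees a generic globally rigid placement.

## Appendix A: Proof of Proposition 1

Suppose that a nonconstant $z$ satisfies $\varphi_e\cdot z_e=0$ for all $e$. For small $s$, the placements $x+sz$ are equivalent to $x$ and distinct modulo translations. Since $\mathcal W$ is finite, this contradicts global rigidity.

Next suppose that $x^{(i)}\to x$ and that $y^{(i)}$ is equivalent but not congruent to $x^{(i)}$. Since $G$ is connected, after translations a subsequence of $y^{(i)}$ converges to a placement equivalent to $x$. After a fixed isometry, this limit is $x$. For large $i$, both $x^{(i)}$ and $y^{(i)}$ then have the type of $x$. Their difference is constant by infinitesimal rigidity, a contradiction. ∎

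## Appendix B: Proofs of Lemmas 1–3

### A. Proof of Lemma 1

Measure distance by the number of blocks on an incidence path, and choose the root to minimize the total distance to the multiset. Moving the root to a child lowers the distance to every node of that branch by one, and raises other distances by at most one. Thus each branch contains at most $m/2$ members.

Group the members by branch, treating each copy of the root as its own group. If some group has size at least $m/3$, take it as one half. Otherwise, collect groups until their total first reaches $m/3$. In both cases at least $m/3$ members remain. ∎

### B. Proof of Lemma 2

Suppose inductively that all $g_i$ agree on $\mathbf e_1,\dots,\mathbf e_{k-1}$. After composing with a common isometry, assume that they fix these vectors. The first $k-1$ coordinates contribute equally to both norms, so we discard them.

Let $\xi_s$ be the step that has the sign of $\sum_i\xi_i$ in coordinate $k$. Put

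$$\Delta=\sum_{j>k}D_j,\qquad L=|\xi_s^k|-\sum_{i\ne s}|\xi_i^k| .$$

Then $\|\sum_i\xi_i\|\le L+\Delta$.

Let $z=\operatorname{sgn}(\xi_s^k)\,g_s\mathbf e_k$. The number $z\cdot(\xi_i^kg_i\mathbf e_k)$ equals $|\xi_s^k|$ for $i=s$. For $i\ne s$, it equals $-|\xi_i^k|$ if $g_i\mathbf e_k=g_s\mathbf e_k$ and is nonnegative otherwise. If the latter case occurs, then

$$\Big\|\sum_i g_i\xi_i\Big\|\ge z\cdot\sum_i g_i\xi_i\ge L+\delta_k-r\Delta .$$

Hence $\delta_k\le(r+1)\Delta\le n\Delta$, contrary to (1). So all $g_i$ agree on $\mathbf e_k$. ∎

### C. Proof of Lemma 3

Translations and nonsingular diagonal maps preserve admissibility. We may therefore attach the new blocks outward from $a$ and $b$, giving each new step any value without zero entries.

Let $\varphi$ be the desired sign vector. In a coordinate $k$ where $x_b-x_a$ has sign $\varphi^k$, make every new step small, with sign $-\varphi^k$. In any other coordinate, make one new step very large with sign $\varphi^k$, and give the remaining new steps sign $-\varphi^k$. The ear is folded and $\varphi_{e_i}=\varphi$.

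This proves part 2, and the choice $\varphi=\operatorname{sgn}(x_b-x_a)$ proves part 1. A small perturbation of the diagonal maps removes any coincidence of coordinates. ∎

## Appendix C: Proof of Proposition 2

For a non-root $w\in N$, put $\xi_w=x_w-x_{w^-}$ and $g_w=g_{Q(w)}$. If $e$ runs from $U_i$ to $U_j$, put $\bar x_e=x_{c_j}-x_{c_i}$, and define $\bar y_e$ likewise. There are coefficients $\epsilon_{ew}\in\{0,\pm1\}$, nonzero exactly on the route of $e$, such that

$$x_e=\bar x_e+\sum_w\epsilon_{ew}\xi_w,\qquad y_e=\bar y_e+\sum_w\epsilon_{ew}g_w\xi_w .$$

Equality of the measurements gives

$$\varphi_e\cdot\bar x_e+\sum_w\epsilon_{ew}(\varphi_e-g_w^{\mathsf T}\psi_e)\cdot\xi_w=\psi_e\cdot\bar y_e .\tag{2}$$

Let $\lambda\in\mathbb Q^F$ satisfy $\sum_e\lambda_e\psi_e\otimes\beta_e=0$. Summing (2) with weights $\lambda_e$ eliminates the right-hand side. The coordinates of the $x_{c_i}$ and the $\xi_w$ are linearly independent over $\mathbb Q$. Therefore $\sum_e\lambda_e\varphi_e\otimes\beta_e=0$, and

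$$\sum_e\lambda_e\epsilon_{ew}(\varphi_e-g_w^{\mathsf T}\psi_e)=0\quad\text{for every }w.\tag{3}$$

By (R), the relations among the $\varphi_e\otimes\beta_e$ form a space of dimension $|F|-d(t-1)$. The relations among the $\psi_e\otimes\beta_e$ form a subspace of at least this dimension. The two spaces coincide, which proves part 1.

Let $w$ be on the route of $e$. By (R), some rational relation has $\lambda_e=1$ and vanishes on all other edges with an end in the branch of $w$. Then (3) proves part 2.

Equation (2) now reads $\varphi_e\cdot\bar x_e=\psi_e\cdot\bar y_e$. Under the hypothesis of part 3, it gives $\varphi_e\cdot(g^{-1}\bar y_e-\bar x_e)=0$ for all $e\in F$. By (R), the map $g^{-1}y-x$ is constant on the roots.

Finally, suppose that $y$ is congruent to $x$ via $g$ on $N_{i-1}$. Apply Lemma 2 to the ear of $e_i$, using $g$ on the jump and $g_Q$ on the step in each new block $Q$. It gives $g_Q=g$ for these blocks, so the congruence extends to $N_i$. ∎

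We will also need a test for membership in $\mathcal W$.

**Lemma 4.** An invertible linear map $g$ that sends $\varphi,\varphi^{(1)},\dots,\varphi^{(d)}$ to sign vectors belongs to $\mathcal W$.

*Proof:* After changing signs in the domain and range, assume that $\varphi=g\varphi=\mathbf 1$. The vectors $g\mathbf e_k=(\mathbf 1-g\varphi^{(k)})/2$ are $d$ nonzero vectors in $\{0,1\}^d$ with sum $\mathbf 1$. They are therefore the unit vectors in some order. ∎

## Appendix D: Proof of Proposition 3

Put $M=12d+15$. Root both clusters arbitrarily. In each cluster, classify the ends $w$ of the joining edges by $Q(w)$, with the root in a class of its own.

### A. Both Clusters Have Fewer Than $2M$ Classes

Some pair of classes is joined by more than $4d^2$ edges. By König's theorem, these include a star or a matching with $2d$ edges, which we take as $F$. After naming the clusters suitably, the ends in $U_1$ are distinct nodes of one block $Q$. The ends in $U_2$ are either all equal or are distinct nodes of one block $Q'$.

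Root $U_1$ in $Q$, and root $U_2$ at the common end or in $Q'$. Every branch now contains at most one end. Orient $F$ from $U_1$ to $U_2$.

Place $Q$ admissibly, and choose a point $z$ sharing no coordinate with its nodes, as follows. For $k=1,\dots,d-1$, choose $z^k$ so that exactly two ends not yet selected lie above it, and select them as the $k$th pair. The two remaining ends form the last pair. Choose $z^d$ above all ends. Place $c_2$ at $z$ and, if $Q'$ is present, place it admissibly and sufficiently close to $z$.

The last pair has sign vector $\mathbf 1$. For an edge of the $k$th pair with $k<d$, the first nonzero entry of $\mathbf 1-\varphi_e$ is the $k$th, and its last entry is zero. Thus any choice of one edge from each pair gives a basis of $\mathbb R^d$, and (R) holds.

Apply Proposition 2 to any generic graded placement of this type. Since $t=2$, we have $\psi_e=g\varphi_e$ for an invertible linear map $g$. By part 2, $g$ agrees with $g_Q$ on the sign vectors of all but at most one edge. Hence $g=g_Q$, and likewise $g=g_{Q'}$ if $Q'$ is present. Part 3 gives congruence on the roots, and therefore on $N$. So $N$ is a block.

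### B. One Cluster, Say $U_1$, Has at Least $2M$ Classes

At least $M$ of its non-root classes have depths of the same parity. Choose one edge for each of $M$ such classes. Two nodes of a common block either have the same class or have depths differing by one. Thus no two chosen ends in $U_1$ share a block.

Re-root both clusters by applying Lemma 1 to the ends of these edges. This gives four halves, each with at least $4d+5$ edges. Select $d+1$ edges from each half, with the four selections disjoint and no selected edge ending at $c_1$. Let $F$ consist of the selected edges, oriented away from $U_1$ and listed by nondecreasing depth of their ends in $U_1$.

The end $u\in U_1$ of $e_i$ lies outside $N_{i-1}$. Otherwise $u\in Q(w)$ for some $w$ on the path from an earlier end $u'$ to the root. The order of depths then forces $w=u'$, so $u$ and $u'$ would share a block.

By part 2 of Lemma 3, we can fold all ears while giving each of the four selections the sign vectors $\mathbf 1,\mathbf 1^{(1)},\dots,\mathbf 1^{(d)}$. These span $\mathbb R^d$. Every branch misses one whole selection, so (R) holds.

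For any generic graded placement of this type, Proposition 2 gives $\psi_e=g\varphi_e$ with $g$ invertible. Lemma 4 gives $g\in\mathcal W$, and part 3 of Proposition 2 shows that $N$ is a block. ∎

## Appendix E: Proof of Proposition 4

We pass to a minimal dense substructure, following Mader [14]. We then place whole classes of clusters near a few fixed points, as in the method of rigid partitions [15].

### A. Hubs and Relays

For each cluster, choose $\kappa_1$ edges leading to distinct other clusters. Apply Lemma 1 to their ends in that cluster, obtaining a root and two halves.

Consider the $2d+1$ labels $0,\pm2\mathbf e_1,\dots,\pm2\mathbf e_d$. Independently, give each cluster each label with probability $\rho=1/(32d(2d+1))$, and otherwise leave it unlabeled. Call the labeled clusters *hubs*. Call an unlabeled cluster a *relay* if each of its halves contains an edge to a hub of every label.

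A cluster is a hub with probability $1/(32d)$. One of its halves misses some label with probability at most $2(2d+1)e^{-\rho\kappa_1/3}\le1/4$. By linearity of expectation, some labeling has more than $8d$ times as many relays as hubs. Fix such a labeling.

For each relay, retain one edge per label from each half. These edges lead to a set $h$ of $4d+2$ hubs. We regard these sets as a family indexed by the relays.

### B. Selection of Relays

Call a family of sets of hubs, each of size at least two, *sparse* if every set $X$ of at least two hubs contains at most $2|X|-3$ members. We use two standard facts.

- The sparse subfamilies are the independent sets of a matroid. The rank of a family is the minimum of $m_0+\sum_i(2|X_i|-3)$ over collections of sets $X_i$ of size at least two, where $m_0$ counts the members contained in no $X_i$ [16].
- A matroid splits into $L$ independent sets if every subset has size at most $L$ times its rank [17].

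Choose a minimal set $A$ of at least two hubs that contains at least $4d(2|A|-3)$ of the sets $h$, and retain exactly that many. Every $X\subseteq A$ with $|X|\ge2$ contains at most $4d(2|X|-3)$ retained sets. The two facts therefore split them into $4d$ sparse families $B_1,\dots,B_{4d}$, each of size $2|A|-3$. Note that $|A|\ge4d+2$.

In each family, a nonempty set $S\subseteq A$ meets at least $|S|$ members. Indeed, it meets at least $2|S|$ members if $|A\setminus S|\ge2$, and all members otherwise. Hall's theorem, applied to each of the last $3d$ families, assigns to every hub in $A$ a collection of $3d$ adjacent *private* relays, with no relay assigned twice.

Root each hub by applying Lemma 1 to the ends of the edges from its private relays. Keep $d$ private relays from each half, and color them $1,\dots,d$. For $k\le d$, give color $k$ to all relays of $B_k$. We will merge the hubs in $A$ with the colored relays. Let $F$ consist of the retained edges of these relays, oriented from hub to relay.

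### C. Placement

Fix linearly independent sign vectors $f_1,\dots,f_d$. Each hub will be placed near its label. Each relay of color $k$ will be placed near $sf_k$, for a sign $s$ chosen below.

With $\varphi=sf_k$, an edge from a hub labeled $2\varphi^j\mathbf e_j$ then has sign vector $\varphi^{(j)}$. All other edges of that relay have sign vector $\varphi$. Let $h^s$ be the set of hubs reached by the latter edges. Then

$$h^+\cup h^-=h,\qquad |h^+\cap h^-|=2 .$$

For a private relay, choose $s$ so that $h^s$ contains its assigned hub.

For the relays of $B_k$ with $k\le d$, replace the sets $h$ one at a time by $h^+$ or $h^-$, keeping the family sparse. This is always possible. If both replacements failed, there would be sets $X^\pm\supseteq h^\pm$, each containing $2|X^\pm|-3$ other members. Their intersection has size at least two, so their union would contain at least $2|X^+\cup X^-|-3$ other members. It also contains $h$, contradicting sparsity.

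Place the roots close to the stated points, with no coordinates in common. Add the remaining blocks by part 1 of Lemma 3. All ears are then folded, and the sign vectors are as described.

Let $\Gamma_k$ be the bipartite graph that joins each relay of $B_k$ to the hubs of its set $h^s$. We claim that $\Gamma_k$ is 2-connected.

- If deleting a hub separated the other hubs into nonempty sets $A_1$ and $A_2$, sparsity would allow at most $\sum_i(2(|A_i|+1)-3)=2|A|-4$ relays. There are $2|A|-3$.
- If deleting a relay separated the hubs, sparsity would allow at most $2|A|-5$ remaining relays. There are $2|A|-4$.

### D. Verification

We first check (R). Delete the edges with an end in one branch. For each $k$, the hubs remain connected by edges with sign vector $\pm f_k$. If the branch belongs to a relay, this follows from the 2-connectivity of $\Gamma_k$. If it belongs to a hub, the other hubs remain connected in $\Gamma_k$, and one of the two private relays of color $k$ still joins this hub to them.

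The remaining vectors $\varphi_e\otimes\beta_e$ therefore span a space containing $\mathbb R^d\otimes H_A$, where $H_A\subseteq H$ consists of the vectors supported on hubs. Every relay also keeps an edge for each label, since its two edges for that label reach different hubs and belong to different halves. Its remaining sign vectors include $\varphi,\varphi^{(1)},\dots,\varphi^{(d)}$, which span $\mathbb R^d$. This proves (R).

Apply Proposition 2 to any generic graded placement of this type. On $\Gamma_k$, write $\varphi_e=s_ef_k$. Each cycle gives a relation among the $\varphi_e\otimes\beta_e$, and the same relation holds among the $\psi_e\otimes\beta_e$. It forces $s_e\psi_e$ to be constant around the cycle. Any two edges of $\Gamma_k$ lie on a common cycle, so $s_e\psi_e$ has a single value $f_k'$ on $\Gamma_k$.

Define a linear map $g$ by $gf_k=f_k'$. Then $\Theta$ acts as $g\otimes I$ on $\mathbb R^d\otimes H_A$, so $g$ is invertible. Let $e$ and $e'$ be the two edges of a relay for one label. They have the same sign vector, and $\beta_e-\beta_{e'}\in H_A$. Hence

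$$\psi_e\otimes\beta_e-\psi_{e'}\otimes\beta_{e'}=g\varphi_e\otimes(\beta_e-\beta_{e'}).$$

Comparing components at the two hubs gives $\psi_e=\psi_{e'}=g\varphi_e$. Thus $\psi_e=g\varphi_e$ throughout $F$. Lemma 4 gives $g\in\mathcal W$, and part 3 of Proposition 2 shows that $N$ is a block. ∎

## Appendix F: Proof of Theorem 1

If $G$ has a cut node, reflect one side through that node. This preserves the measurements and, for a generic placement, gives a noncongruent placement. Every nonempty open set contains generic placements, so 2-connectivity is necessary.

Conversely, let $G$ be 2-connected. Choose a forest with as few clusters as possible and, subject to this, as few blocks as possible. The empty family is a forest, so a choice exists.

Suppose that there are at least two clusters. By Proposition 3, any two are joined by fewer than $\kappa_2$ edges. At least $\kappa_1\kappa_2$ edges leave each cluster, so each is adjacent to at least $\kappa_1$ others. Proposition 4 then contradicts minimality. Hence $V$ is a single cluster.

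Suppose that there are at least two blocks. Some node lies in two of them, and deleting it does not disconnect $G$. There is therefore an edge $v_0v_r$ whose incidence path

$$v_0,Q_1,v_1,\dots,Q_r,v_r$$

has $r\ge2$. Using diagonal maps, place these blocks admissibly so that $v_0,\dots,v_r$ is folded. For a generic graded placement of the resulting type, every equivalent placement is congruent to it on each $Q_i$. By Lemma 2, all these congruences have the same linear part. Thus $Q_1\cup\dots\cup Q_r$ is a block, again contradicting minimality.

So $V$ is a block, and $G$ has a generic globally rigid placement. Proposition 1 supplies the open set. ∎

## Appendix G: Proof of Theorem 2

The reduction adapts Saxe's encoding of number partitioning by a cycle [18].

Apply Appendix E to $K_{\kappa_1+1}$ with the empty forest. Then add nodes one at a time by the star case of Appendix D-A. Neither step uses Lemma 2, so neither needs (1). Adding edges preserves global rigidity. We obtain a fixed $m>\kappa(d)$ and a type on $K_m$ all of whose generic placements are globally rigid.

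Take copies $Q_1,\dots,Q_{r+1}$ of $K_m$ arranged in a chain. The copy $Q_i$ contains distinct nodes $v_{i-1}$ and $v_i$, and the copies are otherwise disjoint. Add the edge $v_0v_{r+1}$. The resulting graph is 2-connected and $\kappa(d)$-edge-connected.

Put $S=1+\sum_i|a_i|$. Using rational diagonal maps, place the copies so that

$$\xi_i:=x_{v_i}-x_{v_{i-1}}=(S+a_i,\ S,\ 3S,\ 4S,\dots,dS)\qquad(1\le i\le r),$$

$$\eta:=x_{v_r}-x_{v_{r+1}}=\sum_{i\le r}\xi_i+\tfrac12\mathbf 1 .$$

For $d=2$, only the first two entries of $\xi_i$ are present. Take a rational box about this placement, of radius less than $1/(8r+4)$ in each coordinate, that preserves the type of every copy. All data have polynomial size. Each copy is infinitesimally rigid throughout the box by Proposition 1, and hence so is the chain.

Let $x$ now be generic in the box, and let $\xi_i$ and $\eta$ denote its own difference vectors. Up to an isometry, an equivalent placement fixes $Q_{r+1}$ and is congruent to $x$ on each other $Q_i$ via some $g_i\in\mathcal W$. A choice of the $g_i$ gives an equivalent placement exactly when

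$$\Big\|\eta-\sum_i g_i\xi_i\Big\|=\|\eta\|-\sum_i\|\xi_i\| .$$

This is equality in the triangle inequality. It holds exactly when every $g_i$ is an unsigned permutation and $\sum_i g_i\xi_i\le\eta$ in each coordinate.

Let $\hat\xi_i$ be the integer value of $\xi_i$ at the center of the box. By the choice of radius, the last inequality is equivalent to $\sum_i(g_i\hat\xi_i-\hat\xi_i)\le0$. The entries of this vector sum to zero, so it must vanish.

Considering coordinates $d,d-1,\dots,3$ in turn shows that every $g_i$ fixes them, since $kS$ is the unique largest remaining entry of each $\hat\xi_i$. Let $I$ be the set of indices for which $g_i$ exchanges the first two coordinates. The remaining condition is $\sum_{i\in I}a_i=0$. The corresponding placement is congruent to $x$ exactly when $I$ is empty. Deciding whether a nonempty zero-sum subfamily exists is NP-complete, which proves the theorem. ∎
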